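# Beyond transversality and lattice surgery: the exact number of junction crossings needed to couple trapped-ion logical qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logical qubits stored in different arms of a segmented ion trap can be entangled only by shuttling ions through a junction. For 7-qubit color codes, Gutiérrez, Müller and Bermudez designed a lattice-surgery CNOT gate with 12 junction crossings and a transversal one with 14 to 32. We give an explicit fault-tolerant schedule with four crossings, or five if a fault is detected, and prove that no protocol can do with fewer than four. For adaptive Clifford protocols, we show that the optimal fault-free cost of $k$ gates at distance $2t+1$ equals the length of the shortest $[[n,k,t+1]]$ stabilizer code. At distance three we determine, for every $k$, the complete trade-off between fault-free and worst-case cost. All results are analytical.

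## I. Introduction

A fault-tolerant (FT) quantum computer must entangle logical qubits held in different parts of the device. In the trapped-ion quantum charge-coupled device, these parts are trap arms joined by junctions, and transport through a junction is a particularly demanding operation.

Gutiérrez, Müller and Bermudez [1] compared two FT CNOT gates for 7-qubit color codes [2] in this architecture. Their transversal schedule uses 32 crossings, which can be lowered to 14 with more reordering of ions. Their lattice-surgery schedule uses 12 crossings and 120 Mølmer–Sørensen (MS) gates. Their simulations favor lattice surgery once the dephasing probability per crossing exceeds $5.2\times10^{-4}$. This raises the question of how many crossings are really needed.

Since one crossing distributes one Bell pair, later work on modular processors gives better upper bounds. Teleporting the physical gates of a transversal CNOT costs one pair per data qubit. Lattice surgery has been reduced to $d$ pairs per round [3], and recently to about $d^2/2$ pairs per logical Bell pair at full distance $d$ [4]. Purification has also been integrated into the seam circuits [5]. Closest to our constructions, Pattison *et al.* [6] inject pairs into logical qubits and purify them at constant rate with error-detecting codes. Sunami *et al.* [7] project pairs onto a small surface code, grow it and postselect. For perfect local operations, Ambainis and Gottesman [8] constructed adaptive purification protocols against a bounded number of errors. We know of no matching lower bounds for these constructions.

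In this article we determine the optimum. The principle behind our upper bounds, detecting errors before the data are involved, is that of Refs. [6–8]. The new results are the lower bounds, the exact trade-off between fault-free and worst-case cost, and a compact circuit that attains both optima for the 7-qubit code.

Section II defines the problem and states the results. Section III presents the four-crossing schedule. Section IV derives the exact costs of Clifford protocols, and Sec. V treats arbitrary protocols. We compare the strategies in Sec. VI and conclude in Sec. VII.

## II. Fault-tolerant CNOT gates across a junction

### A. Error model and main results

We use the triangular 4.8.8 color codes of distance $d=2t+1\ge3$, which have transversal Hadamard, phase and CNOT gates [2]. The task is to apply $k$ logical CNOT gates, with all controls in one arm and all targets in another. Any further arms are grouped with one of these two. Ancillas and classical communication are unrestricted, and classical processing is perfect.

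A protocol is *Clifford* if it uses only preparations of $|0\rangle$, Clifford gates and Pauli measurements, with arbitrary classical control. Both protocols of Ref. [1] are Clifford.

A *fault* is a flipped measurement outcome, or an arbitrary Pauli error on the ions of one preparation, gate, idle step or crossing. Bit flips and phase flips are decoded separately. The *weight* of an error on a code block is therefore the larger of the weights of its $X$ and $Z$ parts, modulo stabilizers.

A protocol is FT if the following holds whenever the total input error weight $r$ and the number of faults $s$ satisfy $r+s\le t$. It halts in bounded time, and its output is ideal up to an error of weight at most $r+s$ on each block. We write $c_0$ for the largest number of crossings in a run without faults, and $c_{\max}$ for the largest number in a run with at most $t$ faults.

In Ref. [1] a crossing causes only dephasing, but our lower bounds apply to that model too. Any Pauli error on a crossing ion can be attached to the last gate that acted on it. If no gate has acted since its preparation or measurement, the ion is in a known basis state and its crossing can be dropped from the count.

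**Theorem 1.** *Two 7-qubit color codes admit an FT Clifford CNOT with $c_0=4$ and $c_{\max}=5$. It uses 16 qubit ions per arm, and 50 two-qubit gates in a run without faults.*

**Theorem 2.** *For FT Clifford protocols:*

*(a) The minimum of $c_0$ is the length of the shortest stabilizer code with $k$ logical qubits and distance at least $t+1$.*

*(b) Let $t=1$ and $a\le b$. A protocol with $c_0\le k+a$ and $c_{\max}\le k+b$ exists if and only if $a\ge2$ for even $k$, $a\ge3$ for odd $k$, and*

$$k+a\le 2^{b-1}-2^{b-a}.\tag{1}$$

*(c) Let $t=2$ and $k=1$. Among protocols with the optimal $c_0=5$, the minimum of $c_{\max}$ is 9.*

**Theorem 3.** *Every FT protocol, Clifford or not, has $c_0\ge\max(4,2t+1)$.*

### B. Teleported CNOT gate

All our protocols end with the standard teleported gate [9]. It consumes a logical Bell pair on ancillary blocks $\alpha$ in the control arm and $\beta$ in the target arm.

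We apply transversal CNOT gates from the control to $\alpha$ and from $\beta$ to the target. We then measure the ions of $\alpha$ in the $Z$ basis and those of $\beta$ in the $X$ basis, and decode the logical outcomes $\mu$ and $\nu$. Applying $X_L^\mu$ to the target and $Z_L^\nu$ to the control completes the gate.

In this step an error stays at its position within the blocks of its own arm. It therefore suffices to prepare the logical Bell pair so that $s\le t$ faults leave errors of weight at most $s$ on each block. Both readouts are then decoded correctly, and the gate is FT.

## III. A four-crossing schedule for the 7-qubit color code

### A. Schedule

We label the plaquettes $1234$, $2356$ and $3467$, and write $X_{23}=X_2X_3$, and so on. Each arm holds a data block, an ancillary block and two readout ions $x$ and $z$. The symbol $i\to j$ denotes a CNOT with control $i$, and qubit labels refer to the ancillary blocks. Steps (S2)–(S4) run in both arms.

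**(S1) Crossing.** Share four Bell pairs $|00\rangle+|11\rangle$ between equally labelled qubits $2,4,5,7$ of $\alpha$ and $\beta$. Two pairs are made in each arm, so two ions cross in each direction.

**(S2) First check.** Prepare $z$ in $|0\rangle$, apply $4\to z$ and $5\to z$, and measure $z$. This gives the outcome $m_1\in\{0,1\}$ of $Z_{45}$.

**(S3) Growth.** Prepare qubits 1 and 6 in $|+\rangle$ and qubit 3 in $|0\rangle$. Apply the network

$$U:\quad 6\to2,\quad 6\to5,\quad 2\to3,\quad 1\to4,\quad 1\to2,\quad 4\to3 .$$

**(S4) Final checks.** Prepare $x$ in $|+\rangle$ and $z$ in $|0\rangle$, and apply

$$x\to2,\quad 2\to z,\quad 4\to z,\quad x\to4,\quad 5\to z,\quad x\to5,\quad x\to7,\quad 7\to z .$$

Measure $x$ in the $X$ basis and $z$ in the $Z$ basis. This gives the outcomes $m_2$ of $X_{2457}$ and $m_3$ of $Z_{2457}$.

**(S5) Decision.** If the two arms agree on $(m_1,m_2,m_3)$, apply $F=X_5^{m_1}X_7^{m_1+m_3}Z_7^{m_2}$ to both blocks. Otherwise reset the ancillas, share a fifth Bell pair, and encode its halves into $\alpha$ and $\beta$ without verification. In either case, finish with the gate of Sec. II B.

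The last four gates of $U$ undo the morphing of one plaquette [10]. In (S4) the two readout ions flag each other, as in Ref. [11]. Dropping fault tolerance after a detected fault follows Ref. [1].

A run without faults uses $4+2(2+6+8)+14=50$ CNOT gates. Each is one MS gate with single-qubit rotations, and a fault in any of these is equivalent to a fault of that CNOT.

### B. Proof of fault tolerance

**(i) Run without faults.** Conjugation by $U$ fixes $X_{2457}$ and $Z_{2457}$, and maps

$$X_1\mapsto X_{1234},\qquad X_6\mapsto X_{2356},\qquad Z_3\mapsto Z_{1234},\qquad Z_{45}\mapsto Z_{1456},$$

$$X_{45}\mapsto X_{345},\qquad Z_{57}\mapsto Z_{567}.$$

The first four images and the two fixed operators generate the color-code stabilizer. The last two images are $X_L$ and $Z_L$.

Up to $U$, the three checks are commuting operators on the halves of the Bell pairs, so the arms agree on their outcomes. The operators $X_{45}$ and $Z_{57}$ commute with the checks, so $X_L\otimes X_L=Z_L\otimes Z_L=+1$ at the end. The correction $F$ sets all stabilizer signs to $+1$. It preserves these two correlations because it is applied in both arms.

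**(ii) Reduction to one arm.** A Pauli error on a Bell pair is equivalent to an error on one of its ions. A single fault thus affects only one arm, and the run is accepted only if it flips none of that arm's outcomes. In that case the remaining error is the fault propagated to the end of the circuit. Its $X$ and $Z$ parts propagate independently, and we must show that each has weight at most one.

**(iii) Faults up to the end of (S3).** After a fault in (S1) or (S2), each part acts on at most one qubit or equals $Z_{45}$, which becomes a stabilizer. An idling fault is equivalent to a fault after the preceding operation on that ion. Table I therefore covers all cases.

**Table I.** Supports of the errors at the end of $U$, modulo stabilizers. The first row lists errors on qubits $1,\dots,7$ before $U$. The other rows list errors on the control, the target, and both, just after the given gate.

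| Location | $X$ part | $Z$ part |
|---|---|---|
| before $U$ | ∅, 23, 3, 34, 5, ∅, 7 | 1, 7, ∅, 23, 23, 6, 7 |
| $6\to2$ | 23, 23, ∅ | 6, 34, 7 |
| $6\to5$ | 6, 5, 23 | 6, 5, 23 |
| $2\to3$ | 2, 3, 23 | 34, 34, ∅ |
| $1\to4$ | 34, 34, ∅ | 1, 4, 23 |
| $1\to2$ | 1, 2, 34 | 1, 2, 34 |
| $4\to3$ | 4, 3, 34 | 4, 3, 34 |

The only supports of weight two are $23$ and $34$. Each meets $2457$ in one qubit, so (S4), which is then free of faults, detects it.

**(iv) Faults in (S4).** The $X$ part left on the block acts on at most one qubit, or has spread from $x$ to a final segment of the list $(2,4,5,7)$. Modulo $X_{2457}$, the only such segment of weight two is $X_{57}$. Here $X_5$ appears after the gate $5\to z$, while $X_7$ appears before $7\to z$. Hence $m_3$ flips.

Likewise, the only $Z$ part of weight two is $Z_{57}$, which has spread from $z$. Here $Z_5$ appears before $x\to5$ and $Z_7$ after $x\to7$, so $m_2$ flips. No gate acts on both readout ions, so the same fault cannot cancel either flip.

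**(v) Rejected runs.** A rejection shows that the one allowed fault has already occurred, on ions that never interacted with the data. The rest of the run is free of faults and uses one more crossing. This proves Theorem 1. ∎

## IV. Exact crossing numbers of Clifford protocols

### A. Equivalence with purification strategies

We write Pauli operators additively, ignoring phases. We set $\langle g,e\rangle=0$ if $g$ and $e$ commute, and $1$ otherwise. The following is the model of Ref. [8], with pairs supplied on demand.

An unknown Pauli error $e$, acting on at most $t$ pairs, afflicts a sequence of Bell pairs. A *strategy* may request the next pair or ask a *question*. A question is a Pauli operator $g$ on the requested pairs that commutes with, but is not in, the span $S$ of the earlier questions. Its answer is $\langle g,e\rangle$.

The strategy may stop when two conditions hold:

- The requested pairs outnumber the questions by exactly $k$.
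- All errors of weight at most $t$ on these pairs that fit the answers are equal modulo $S$.

Unwanted pairs are discarded by asking further questions. We call the sequence of steps for a given $e$ a *play*, and the one for $e=0$ the *zero play*.

**Lemma 1.** *An FT Clifford protocol with $c_0\le n_0$ and $c_{\max}\le n_1$ exists if and only if some strategy requests at most $n_0$ pairs in the zero play and at most $n_1$ in every play.*

**(i) From a strategy to a protocol.** Each requested pair is shared with one crossing, and each half is encoded in a color-code block. We then apply Shor error correction. This Clifford routine acts trivially on code states in the absence of faults, and with $s\le t$ faults it maps any input to within weight $s$ of the code space [12].

The two blocks thus hold a logical Bell pair, up to a logical Pauli error and physical errors of weight at most $s$. The logical error is trivial if $s=0$, so at most $t$ pairs carry one.

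To ask $g$, one arm applies a logical Clifford circuit that maps $g$ to $Z_L$ on one block, and the other applies the complex-conjugate circuit. Both measure that block and compare the decoded results. All these operations are transversal, so the physical errors in an arm occupy at most as many positions as there have been faults. Every readout is therefore correct.

At the end we remove the identified logical error and apply the gate of Sec. II B to each of the $k$ pairs.

**(ii) From a protocol to a strategy.** Run the protocol on $k$ copies of $|+\rangle_L|0\rangle_L$, with faults only at crossings. Replace each crossing by teleportation through a fresh pair that carries the corresponding error. Finally, decode ideally in each arm and measure every ion except the outputs. This local Clifford procedure yields $k$ perfect Bell pairs for every $e$ of weight at most $t$.

The strategy simulates this procedure while maintaining an invariant. Suppose that $n$ pairs have been requested, and fix an error $e_0$ that fits the answers. Up to local Clifford unitaries independent of $e$, the state is a product of:

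- a known stabilizer state in each arm;
- $n-\dim S$ Bell pairs carrying the error $e+e_0\in S^\perp/S$.

Gates, new ancillas and new pairs preserve this form. Consider a measurement of $P=P_{\rm loc}\otimes P_{\rm pair}$ in one arm. There are three cases.

1. $P_{\rm loc}$ anticommutes with a stabilizer $M$ of the local state. The outcome is uniformly random, and the measurement acts as the local Clifford unitary $(M\pm P)/\sqrt2$.
2. $P_{\rm loc}$ has a known value and $P_{\rm pair}$ is trivial. The outcome is known and the state is unchanged.
3. $P_{\rm loc}$ has a known value and $P_{\rm pair}$ represents some $g\in S^\perp\setminus S$. After a local change of basis, this is a $Z$ measurement on one half of a pair, with uniformly random outcome. The other half is left in a basis state determined by the outcome and $\langle g,e+e_0\rangle$. The strategy asks $g$, which restores the invariant.

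The possible outcomes are the same for all errors that fit the answers. We may therefore fix the random outcomes, and any coin tosses, to obtain a deterministic strategy. Each of its plays is a run of nonzero probability with one crossing per requested pair.

The final state is $k$ perfect pairs times a basis state fixed by the record. Comparing entanglement gives $n-\dim S=k$. Two fitting errors that differed modulo $S$ would give orthogonal final states, which is impossible. ∎

### B. Runs without faults

At the end of the zero play, every error of weight at most $t$ that commutes with $S$ lies in $S$. Hence $S$ is a stabilizer code with $k$ logical qubits and distance at least $t+1$.

Conversely, a strategy can ask the generators of a shortest such code. After a nonzero answer it discards the pairs and starts again, which happens at most $t$ times. This proves Theorem 2(a). ∎

### C. The complete trade-off for one fault

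A simple count of errors does not bound the number of questions, because a question can also make two errors equivalent. For commuting errors, however, it cannot separate and merge at the same time.

**Lemma 2.** *At any stage of a strategy, let $H$ be a set of admissible errors on the requested pairs that fit the answers, commute with one another, and are distinct modulo $S$. Let $q(e)$ be the number of questions still to be asked when the error is $e$. Then*

$$\sum_{e\in H}2^{-q(e)}\le1 .\tag{2}$$

*Proof.* We use induction on the largest number of remaining questions. If the strategy stops, then $|H|\le1$. Otherwise let $g$ be its next question.

Suppose that $e+e'\in g+S$ for some $e,e'\in H$. For any $f,f'\in H$, the operator $f+f'$ commutes with $S$, $e$ and $e'$, and hence with $g$. So $g$ has the same answer throughout $H$.

Consequently, if both answers occur on $H$, its elements remain distinct modulo the enlarged span. By induction, each of the two parts contributes at most $1/2$ to the sum.

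If only one answer occurs, the elements merge at most in twos, and merged errors give the same answers from then on. One representative of each class contributes at most $1/2$ in total, so the full sum is at most one. ∎

We now prove Theorem 2(b). Put $n=k+a$.

**(i) Necessity.** We may assume that $n$ pairs are requested at the start, any surplus being discarded at the end. The zero play then asks exactly $a$ questions, and every play asks at most $b$.

The zero play defines an $[[n,k,2]]$ code. Such a code has $k\le n-2$, and $k\le n-3$ if $n$ is odd [13]. This gives the conditions on $a$, and also $n\ge4$.

Let $g$ be the first question, and suppose first that it has weight at least three. On each pair $i$, choose a nontrivial single-qubit Pauli operator $P_i$ that commutes with $g$. The errors $0,P_1,\dots,P_n$ commute, give the answer zero, and are distinct modulo $g$. Lemma 2 yields

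$$n\,2^{1-b}+2^{1-a}\le1,\tag{3}$$

which is Eq. (1).

Now suppose that $g$ has weight one or two. Let $h$ be the second question of the zero play, and let $J$ be the set of pairs outside the support of $g$. For $i\in J$ choose a nontrivial $P_i$ commuting with $h$, and put $H_0=\{0\}\cup\{P_i:i\in J\}$.

The pairwise differences of $H_0$ are distinct and supported in $J$. Among $g$, $h$ and $g+h$, at most one is supported in $J$. So at most one coincidence occurs in $H_0$ modulo these questions.

- If $g$ has weight one, then $|H_0|=n$ and at least $n-1$ classes remain.
- If $g$ has weight two, then $|H_0|=n-1$. Should a coincidence occur, we may take $h$ to be supported in $J$. Either tensor factor of $g$ then fits both answers, commutes with $H_0$ and supplies a new class.

In both cases there are at least $n-1$ commuting classes, including that of zero. Lemma 2 gives

$$(n-2)\,2^{2-b}+2^{2-a}\le1 .$$

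Since $2(n-2)\ge n$, this implies Eq. (3).

**(ii) Sufficiency.** The conditions imply $n\ge4$ and $b\ge4$. Request $n$ pairs and ask $Z^{\otimes n}$.

If the answer is one, the error is $X_i$ or $Y_i$. As in Ref. [8], we locate $i$ by bisection, asking for the product of $Z$ over half of the remaining candidates. The product over the current candidate set always lies in $S$. At the end $Z_i\in S$, so the two errors are equivalent. This takes at most $1+\lceil\log_2n\rceil\le b$ questions.

If the answer is zero, the error is trivial or some $Z_i$. Partition the pairs into sets $D_1,\dots,D_{a-1}$, possibly empty after the first, with

$$|D_1|=\min\big(2^{b-2},\,2\lfloor n/2\rfloor\big),\qquad |D_j|\le2^{b-1-j}.$$

This is possible because the size limits sum to the right-hand side of Eq. (1), and $n$ is even when $a=2$.

For each nonempty $D_j$ in turn, ask for the product of $X$ over it. If $|D_j|$ is odd, include one pair of $D_1$, which is by then known to be clean. The question then commutes with $Z^{\otimes n}$. If all answers vanish, there is no error and at most $a$ questions have been used.

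Otherwise, let $D_j$ give the first nonzero answer. Bisect it with $X$-type questions, each time splitting off the largest power of two below the number of candidates. This subset has odd size only when two candidates remain, and we then include a clean pair. The error is identified after at most $1+j+(b-1-j)=b$ questions.

Finally, adjust the number of remaining pairs to $k$. Fresh pairs are needed only after the error has been detected, so they are perfect. At most $k+b$ pairs are used in all. ∎

Setting $a=b$ shows that the minimum of $c_{\max}$ is the least $n$ with

$$2^{n-k}\ge 2n+2 .\tag{4}$$

For $k=1$ this is five, so Theorem 1 is optimal in both costs. Equation (4) also proves that the protocols of Ref. [8], which extract $2^m-m-2$ pairs from $2^m-1$, are optimal among Clifford protocols.

For larger $k$ the two costs can compete. With eight gates, the optimal choices of $(c_0,c_{\max})$ are $(10,14)$ and $(11,13)$.

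### D. Two faults

If $c_0=5$, the zero play asks the generators of a $[[5,1,3]]$ code. This code is unique up to equivalence. It is perfect, and all its nontrivial stabilizers have weight four [14].

Consider the answers $0,0,0,1$. They fit exactly one error $e_1$ of weight one. On any two positions, the 16 Pauli errors have distinct syndromes. Hence each of the six pairs of positions that avoid $e_1$ supports a fitting error of weight two.

None of these six errors is equivalent to $e_1$. Two of them can be equivalent only if their supports are disjoint, so each logical class contains at most two. They therefore cover all three other classes.

Relative to $e_1$, the decoded pair is thus either clean, with one fault left, or has any of the three Pauli errors, with no fault left. What remains is exactly the problem for $t=k=1$, with this pair as the first. By Eq. (4), some play needs four more pairs, so $c_{\max}\ge9$.

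The same reduction applies to every nonzero syndrome and attains nine, the number achieved in Ref. [8]. This proves Theorem 2(c). ∎

## V. Lower bounds for arbitrary protocols

We now allow arbitrary operations within each arm. Replace crossings by teleportation and decode ideally, as in Sec. IV A. Fix a fault-free run with $n$ crossings, refined to one Kraus operator per arm and one output pair.

With up to $t$ faulty crossings, this run must give a perfect Bell pair or have amplitude zero. Let $A$ be the $2\times2^n$ Kraus operator of one arm, and $B$ the transpose of the other. After normalization,

$$AEB=c(E)\,I_2,\qquad c(I)=1,\tag{5}$$

for every operator $E$ on at most $t$ qubits. For $B=A^\dagger$ these are the usual error-detection conditions, but here $A$ and $B$ are independent. The known bounds for codes, including the absence of a three-qubit detecting code [15], therefore need new proofs.

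**(i) Excluding $n\le2t$.** Split the qubits into two groups of size at most $t$. Reshape column $j$ of $B$ into a matrix $V_j$, with rows indexed by the first group. Reshape row $i$ of $A$ into a matrix $C_i$, with rows indexed by the second group.

Equation (5) for the two groups gives $V_jC_i=\delta_{ij}\rho$ and $C_iV_j=\delta_{ij}\sigma$, with ${\rm Tr}\,\rho=1$. But then $\rho^2=V_0(C_0V_1)C_1=0$, which forces ${\rm Tr}\,\rho=0$.

It remains to exclude $n=3$ for $t=1$. Put $\Pi=BA$, which has rank two. For $E$ on qubit $i$, write $c(E)={\rm Tr}(\rho_iE)$, so that ${\rm Tr}\,\rho_i=1$. Expanding in qubit 1 as $A=\sum_u\langle u|\otimes A_u$ and $B=\sum_v|v\rangle\otimes B_v$ gives

$$A_uB_v=(\rho_1)_{vu}\,I_2 .\tag{6}$$

We use the spin flip $\tilde M=({\rm Tr}\,M)I-M=YM^TY$, applied to every qubit. It preserves rank, reverses products, and multiplies a Pauli operator of weight $w$ by $(-1)^w$. A similar use of weight parity appears in Ref. [16].

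**(ii) All $\rho_i$ invertible.** Equation (6) says that the $4\times4$ matrices formed from $(A_0,A_1)$ and $(B_0,B_1)$ have the invertible product $\rho_1^T\otimes I_2$. Multiplying in the reverse order gives

$$\sum_{u,v}(\rho_1^{-1})_{uv}B_vA_u=I_4,\qquad\text{that is,}\qquad{\rm Tr}_1(\rho_1^{-1}\Pi)=I .$$

The same holds for qubits 2 and 3. Taking a second partial trace shows that ${\rm Tr}\,\rho_i^{-1}=1/\det\rho_i$ is independent of $i$. Call the common determinant $\delta$.

Let $R=\rho_1\otimes\rho_2\otimes\rho_3$ and $W=R^{-1}(\Pi-\delta I)$. Every single-qubit partial trace of $W$ vanishes. So $W$ contains only Pauli terms of weight three, and $\tilde W=-W$. From $\Pi=\delta I+RW$ and $R\tilde R=\delta^3I$ we obtain

$$R^{-1}\Pi+\tilde\Pi\tilde R^{-1}=\delta^{-2}(R+\tilde R).\tag{7}$$

The left-hand side has rank at most four. All $\rho_i$ have the same eigenvalues $\lambda,\lambda'$, with sum one and product $\delta$. In a basis that makes each $\rho_i$ triangular, $R+\tilde R$ is triangular with six diagonal entries $\lambda\lambda'(\lambda+\lambda')=\delta\ne0$. Its rank is at least six, a contradiction.

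**(iii) Some $\rho_i$ singular.** After relabelling and a similarity transformation, we may take $\rho_1=|0\rangle\langle0|$. Then $A_0B_0=I_2$, and the other three products in Eq. (6) vanish.

The images of $B_0$ and $B_1$ are independent subspaces annihilated by $A_1$. Hence ${\rm rank}\,A_1+{\rm rank}\,B_1\le2$, and the linear map $O\mapsto B_1OA_1$ has rank at most one.

For a traceless $2\times2$ matrix $O$, define

$$W_O={\rm Tr}_1(BOA)=B_0OA_0+B_1OA_1 .$$

By Eq. (5), ${\rm Tr}(EW_O)=0$ for every single-qubit $E$. So $W_O$ has only terms of weight two and is invariant under the flip.

The term $B_1OA_1$ vanishes on a two-dimensional space of traceless matrices. This space contains an invertible $O$, because the determinant is a nondegenerate quadratic form on the three-dimensional traceless space. For this $O$ we have $W_O^2=-\det(O)\,\Pi_0$, where $\Pi_0=B_0A_0$. Thus $\Pi_0$ is flip invariant.

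It follows that $B_0OA_0=\Pi_0W_O\Pi_0$ is flip invariant for every traceless $O$. The matrices for $O=X$ and $O=Z$ anticommute, so their product changes sign under the flip. But that product is the nonzero matrix for the traceless $O=XZ$, a contradiction. This proves Theorem 3. ∎

## VI. Comparison of CNOT strategies

### A. Resources

Table II compares the schedules at distance three. The count of 120 gates includes stabilizer measurements on the data that lattice surgery requires. No column includes a subsequent round of error correction.

**Table II.** Resources for one CNOT between 7-qubit color codes.

| | Transversal [1] | Lattice surgery [1] | Sec. III |
|---|---|---|---|
| Crossings, no fault | 32 (14 possible) | 12 | **4** |
| Crossings, one fault | 32 (14 possible) | up to 16 | **5** |
| Two-qubit MS gates, no fault | 7 | 120 | 50 |
| Qubit ions | 18 | 27 | 32 |

Teleporting the transversal gates would lower their count to seven. Storing the lattice-surgery ancilla in the target arm would lower that count to six. Both remain above the optimum.

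For larger distances, Theorem 2(a) and the code tables of Ref. [14] give Table III. By Theorem 3, the optima for $d=3$ and $d=5$ hold for all protocols.

**Table III.** Crossings per gate in a run without faults.

| Distance $d$ | 3 | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|
| Teleported transversal gate | 7 | 17 | 31 | 49 | 71 | 97 |
| Surface-code surgery, $d\lceil d/2\rceil$, amortized [4] | 6 | 15 | 28 | 45 | 66 | 91 |
| Clifford optimum, single gate | **4** | **5** | **10** | **11** | **16** | **17** |

### B. Junction-limited performance

We take the benchmark of Ref. [1], the preparation of a Bell state from $|+\rangle_L|0\rangle_L$ followed by ideal decoding. We keep only its junction noise, in which each crossing dephases every ion independently with probability $p$. The four pairs are prepared before the first crossing, and all other ancillas when they are needed.

Three kinds of double fault cause a failure.

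1. Two different control ions dephase during the four crossings. There are $\binom72\cdot4^2=336$ such events.
2. Two different pairs dephase, giving $Z_{24}$, $Z_{25}$, $Z_{47}$ or $Z_{57}$. Each pair has eight fault locations, so there are $4\cdot8^2=256$ events. The combinations $Z_{45}$ and $Z_{27}$ are harmless.
3. One pair dephases and causes a rejection, and the fifth pair also dephases. There are $32\cdot2=64$ events.

Two phase flips on the target are equivalent to at most one, since it starts in $|0\rangle_L$. All other double faults cancel or are corrected. Therefore

$$p_L=656\,p^2+O(p^3).\tag{8}$$

For a transversal schedule with $N$ crossings, events of the first kind alone contribute $21N^2p^2$. This is $21504\,p^2$ for $N=32$ and $4116\,p^2$ for $N=14$. The leading coefficient is thus reduced by factors of at least 32 and 6, respectively.

## VII. Conclusions and outlook

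We have determined how many junction crossings a fault-tolerant CNOT gate requires. For the 7-qubit color code the answer is four, one third of the lattice-surgery count of Ref. [1]. Our schedule attains it with 50 MS gates and five more ions than lattice surgery. For Clifford protocols, the fault-free cost at every distance is the length of a shortest error-detecting code, and Eq. (1) gives the full trade-off against one fault.

The results have limits. Equation (8) covers junction noise only, and the performance under the full noise model of Ref. [1] remains to be simulated. The general construction of Sec. IV minimizes crossings at a given fault order and uses many local ancillas. Our worst-case bounds assume Clifford protocols, so it remains open whether a non-Clifford protocol can achieve $c_{\max}=4$ against one fault. It is also open whether $c_{\max}=8$ is possible against two faults when $c_0>5$.
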